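# Dispersion in disks is ∃ℝ-complete

Claude

*Autonomous unpublished manuscript*

**Abstract**

Dispersion in disks asks for one point in each of $n$ given disks, so that the closest pair of points is as far apart as possible. The problem has long been known to be NP-hard. We determine its exact complexity and obtain a corresponding result for disk packing.

(1) Deciding whether a given distance can be attained is complete for the existential theory of the reals, already for disjoint unit disks. The same holds for disjoint unit balls in every fixed dimension $d\ge 2$.

(2) Deciding whether $n$ congruent disks can be packed into a container bounded by circular arcs, possibly with holes, is $\exists\mathbb R$-complete.

(3) Both problems have feasible instances in which every rational solution has $2^{n^{\Omega(1)}}$ bits.

Hence neither problem is in NP unless $\mathrm{NP}=\exists\mathbb R$. Earlier hardness proofs for packing rely on gadgets that add numbers exactly. Ours has no such gadget. It takes place in a tiny neighborhood of the square lattice, where all the arithmetic is done by second-order terms of Euclidean distances.

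## 1 Introduction

Given $n$ disks in the plane, a *placement* consists of one point from each disk. Let OPT be the largest possible minimum pairwise distance of a placement. The decision version of *dispersion in disks* asks whether $\mathrm{OPT}\ge D$ for a given number $D$. It is the Euclidean case of the problem of distant representatives of Fiala, Kratochvíl and Proskurowski [12], who proved it NP-hard for unit disks. Cabello [6] gave constant-factor approximations. Dumitrescu and Jiang [11] improved the ratio for disjoint disks to $0.707$ and observed that NP-hardness persists for disjoint unit disks.

These results leave open whether the problem belongs to NP. The obvious certificate is a placement, and its coordinates may be very long. The same difficulty is well known for packing disks [2, 9]. For distant representatives of rectangles, Biedl et al. [5] proved membership in NP in the $L_1$ and $L_\infty$ metrics, and noted that in the Euclidean metric only membership in $\exists\mathbb R$ was available.

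We fix some terminology. The class $\exists\mathbb R$ consists of the problems that reduce in polynomial time to deciding whether a system of polynomial equations and inequalities with integer coefficients has a real solution. It contains NP and is contained in PSPACE [7]; see [18] for a survey. We write $B(o,R)$ for the closed disk with center $o$ and radius $R$. All input numbers are rational. An instance is *small* if their numerators and denominators are bounded by a fixed polynomial in $n$.

Our main result settles the complexity of dispersion in disks, even in its most restricted form.

**Theorem 1.** *Deciding whether $\mathrm{OPT}\ge D$ is $\exists\mathbb R$-complete, even for small instances consisting of disjoint unit disks. The same is true for disjoint unit balls in $\mathbb R^d$, for every fixed $d\ge2$.*

The construction carries over to packing. A *lens* is the intersection of two disks, which may coincide. A union of lenses is a region bounded by circular arcs.

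**Theorem 2.** *Deciding whether $n$ disks of diameter $1$ can be packed into a container, given as a union of lenses, is $\exists\mathbb R$-complete, even for small instances.*

We are not aware of an earlier $\exists\mathbb R$-hardness result for dispersion, or for packing disks of given radii. We also obtain a statement that needs no complexity assumption.

**Theorem 3.** *For each of the two planar problems there are infinitely many small feasible instances in which every solution with rational coordinates has $2^{n^{\Omega(1)}}$ bits.*

**Related work.** The following lines of work are closest to ours.

1. Abrahamsen, Miltzow and Seiferth [2] proved $\exists\mathbb R$-completeness for packing convex polygons with rotations. They also proved it for packing by translations when the pieces or the container have hyperbolic arcs. They name packing disks into a square, which is NP-hard [9], as a case that their techniques do not seem to reach. Like them, we transmit values along lanes of objects that push one another. Theorem 2 has the simplest possible pieces, but its container is curved and has holes.

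2. Miltzow and Schmiermann [17] showed that exact addition, together with one convexly and one concavely curved inequality, gives $\exists\mathbb R$-hardness. We borrow their idea of shrinking all values until only second-order Taylor terms matter. We cannot apply their theorem, since it assumes exact addition. The use of second-order terms to study contacts is familiar from rigidity theory [8].

3. Several realization problems for congruent disks are $\exists\mathbb R$-hard, among them the recognition of unit disk graphs [14, 16], penny graphs [15] and penny arrangements [3]. In such problems the input can require two disks to meet. In dispersion and packing, distances between the chosen points are bounded only from below.

4. Demaine et al. [10] asked how far $n$ given points must be allowed to move in order to reach pairwise distances at least $1$. The decision version is dispersion in congruent disks, so by Theorem 1 it is $\exists\mathbb R$-complete.

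## 2 A system of inequalities with a margin

Our gadgets will enforce inequalities only approximately. In this section we therefore prepare a hard problem that tolerates small errors in both directions.

We start from ETR-INV. Its input is a set of equations of the forms $y=1$, $y+y'=y''$ and $yy'=1$, and the question is whether they have a solution with all variables in $[1/2,2]$. This problem is $\exists\mathbb R$-complete [1]. We also need a bound of Jeronimo, Perrucci and Tsigaridas.

**Lemma 1** ([13, Theorem 1]). *Let $S\subset\mathbb R^a$, $a\ge2$, be a nonempty compact set defined by $b$ non-strict inequalities of degree at most $2$ with integer coefficients. Let $h\ge10$ bound both $a+b$ and the absolute values of the coefficients. Then the minimum of a coordinate over $S$ is either zero or at least $2^{-8^h}$ in absolute value. The same holds for the maximum.*

Indeed, the bound in [13] is at least $(2^{4-a/2}\cdot 2h\cdot 2^a)^{-a4^a}\ge 2^{-8^h}$.

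A *simple system* has a constant $X_0=1$, variables $X_1,\dots,X_N$, and inequalities
$$\sum_{i\in I}X_i^{\,p}\le\sum_{j\in J}X_j^{\,p},\qquad p\in\{1,2\},\quad 1\le |I|\le2,\quad 1\le|J|\le5, \tag{1}$$
where $I$ and $J$ are multisets of indices. For every $v=0,\dots,N$ it must contain the *bounding inequality* $X_v\le X_0+X_0+X_0$. Its *margin* is
$$\mu=\max_{X\in[0,5]^N}\ \min_{\text{inequalities}}\ (\text{right side}-\text{left side}).$$

**Lemma 2.** *From an instance of ETR-INV one can compute in polynomial time a simple system and an integer $k$, in unary, with the following property. If the instance is solvable then $\mu\ge2^{-2^k}$, and otherwise $\mu\le-2^{-2^k}$.*

*Proof.* Consider the least $F\in[0,10]$ for which there are values in $[0,3]$ that satisfy all the equations up to error $F$ and also satisfy $1\le 2y+F$ and $y\le 2+F$. It is zero exactly when the instance is solvable. By Lemma 1 it is otherwise at least $2^{-2^\ell}$, for a polynomially bounded $\ell\ge1$ that we can compute.

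Write $1$ for $X_0$. We introduce variables $F_0,\dots,F_{\ell+1}$ and $S_0,\dots,S_\ell$ with
$$F_0\le1,\qquad 1+F_{i+1}\le S_i,\qquad S_i^2\le1+F_i^2 .$$
For nonnegative values these imply $F_{i+1}\le F_i^2/2$. Thus $F:=F_{\ell+1}\le 2\cdot2^{-2^{\ell+1}}<2^{-2^\ell}$. They can also be satisfied strictly, with all $F_i>0$ and all values below $3$. We add the following inequalities.

- For every variable $y$: $\;1\le y+y+F$ and $y\le1+1+F$.
- For $y=1$: $\;y\le1+F$ and $1\le y+F$.
- For $y+y'=y''$: $\;y+y'\le y''+F$ and $y''\le y+y'+F$.
- For $yy'=1$, with new variables $P,Q,R,R'$:
$$y^2+1\le P^2,\qquad y'^2+1\le Q^2,\qquad P^2+Q^2\le R^2+F^2,\qquad R\le y+y',$$
$$y+y'\le R',\qquad R'^2\le y^2+y'^2+1+1+F^2 .$$

For nonnegative values the last group implies $|yy'-1|\le F^2/2$. Finally we add the bounding inequalities.

Suppose the instance is solvable. Choose $F>0$ as above. Take $P,Q,R'$ slightly larger than $\sqrt{y^2+1}$, $\sqrt{y'^2+1}$, $y+y'$, respectively, and $R$ slightly smaller than $y+y'$. Since $y+y'\le5/2$ when $yy'=1$, all values are below $3$. Every inequality is then strict, so $\mu>0$.

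Conversely, $\mu\ge0$ gives a solution with error $F<2^{-2^\ell}$, so the instance is solvable. Hence $\mu\neq0$, and its sign gives the answer. Now $\mu$ is the maximum of the last coordinate over the set of all $(X,m)$ with $X\in[0,5]^N$ and $-50\le m\le(\text{right side}-\text{left side})$ for every inequality. A second application of Lemma 1 gives $k$. □

We may increase $k$. We assume that it exceeds both the size of the system and a large absolute constant, and we put $K=2k$.

## 3 The construction

In this section we turn a simple system into an instance with $D=1$ and disjoint disks of a common small radius $\rho$. Scaling by $1/\rho$ then gives unit disks.

The idea is as follows. Take a straight chain of points at unit spacing. If one point moves sideways by $t$, then each of its two contacts gains about $t^2/2$ of room along the chain. Suppose instead that an endpoint lies on the boundary of its own disk, with the center ahead of it on the chain. Then moving sideways by $t$ forces it forward by about $t^2/(2\rho)$. A chain that is confined at both ends therefore compares two sums of squares. If the sideways movements are proportional to $\sqrt{X_v}$, we obtain a linear inequality in the $X_v$. Feeding the movement of such chains into one more chain gives a quadratic inequality. Two further gadgets force the common scale to be nonzero but doubly exponentially small.

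**Tracks.** A *track* is a directed horizontal or vertical segment with endpoints in $6\mathbb Z\times6\mathbb Z$. Parallel tracks will be disjoint. A point on two tracks is a *node*. There are two kinds of tracks. Some are joined end to end into *wires*, one for each of $X_0,\dots,X_N$. The others are called *gauges*.

A node is of one of three types:

- a *bend*, where one track of a wire ends and the next one begins;
- a *wall* for a gauge, which is an endpoint of that gauge designated as such below;
- a *plain* node, in all other cases.

Bends and walls are called *shifted*.

Wires enter the gadgets through *cups*. A cup consists of a horizontal track, its *bottom*, directed to the right, and two vertical *arms* rising from the ends of the bottom.

**Gadgets for the inequalities.** Consider an inequality (1) with $m=|I|+|J|$ terms. Number the terms so that the left side consists of term $m$ and, if $|I|=2$, term $1$. From now on we also use $I$ and $J$ for the corresponding sets of term numbers.

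For $p=1$, let $q_j=(0,-6j)$ for $j=1,\dots,m$. The segment $q_1q_m$ is a gauge. Term $j$ has a cup with bottom from $(-6j,-6j)$ to $(6j,-6j)$, so the cups are nested. For $i\in I$, the node $q_i$ is a wall for the gauge.

For $p=2$, let $q_j=(18j,-6)$ and $q'_j=(18j,-12)$. Term $j$ has a cup with bottom from $(18j-6,-6)$ to $(18j+6,-6)$. It also has a gauge from $q_j$ to $q_j'$, its *converter*. The segment $q'_1q'_m$ is another gauge, the *balance*. For $i\in I$, the node $q_i$ is a wall for its converter, and $q_i'$ is a wall for the balance.

**Gadgets for the scale.** A *staircase* is a sequence of gauges of length $6$, alternately vertical and horizontal, that descends to the right.

The *starter* has a cup whose bottom has length $12$ and lies at height $-6$. A staircase $g_{K'},\dots,g_1,g_0$ hangs from the midpoint of the bottom, where $K'=K+5$. These gauges are directed towards the cup. The common endpoint of $g_{i-1}$ and $g_i$ is a wall for $g_i$.

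The *limiter* is a staircase $f_K,\dots,f_1$ with plain nodes. It hangs from the point $q^*=(24,-24)$ in the gadget of the bounding inequality $X_0\le X_0+X_0+X_0$. This point is the right end of the bottom of the outermost cup. We count the free end of $f_1$ as a plain node too.

**Wires.** For each $v$ we create two further *idle* cups, with bottoms of length $12$ at height $-6$. We translate the gadgets and the idle cups horizontally into separate vertical strips. The wire of $X_v$ visits, in this order:

1. its first idle cup, starting at the left end of the bottom;
2. the cups of all occurrences of $X_v$ on right sides and, if $v=0$, the cup of the starter;
3. its second idle cup;
4. the cups of all occurrences of $X_v$ on left sides, with the bounding inequality of $X_v$ last.

To join two consecutive cups, extend the right arm of the first and the left arm of the second to a common positive height, not used by any other connection. Then connect them by a horizontal track. Crossings of wires are plain nodes.

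For $v\ge1$ the wire ends at its last wall. The wire of $X_0$ continues from its last wall straight to $q^*$. We call this final piece, including the wall, the *outlet*. Unused parts of cups are discarded.

**Parameters and weights.** Fix a box with corners in $6\mathbb Z\times 6\mathbb Z$ that contains all tracks in its interior. Let $L$ be its number of lattice points; $L$ is polynomial in $k$. For a sufficiently large absolute integer constant $c_0$, put
$$\lambda=c_0L,\qquad r=\frac{2\lambda}{\lambda^2-1},\qquad \kappa=r^{-8},\qquad \rho=\frac1{2\kappa+1},\qquad \tau=\rho^4 .$$
Note that $\sqrt{1+r^2}$ is rational, that $2\rho<r^8$, and that $\kappa=\frac1{2\rho}-\frac12$.

Each track of a wire receives a *weight*. The bottoms in items 1 and 2 have weight $1$. The bottom in item 3 has weight $r^4$. A bottom in item 4 has weight $r^4$ if $p=1$, and $r^6$ if $p=2$. There are four bends between consecutive bottoms. We can therefore give the remaining tracks weights in $\{1,r,\dots,r^6\}$ so that consecutive weights have ratio $r$ or $1/r$.

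**Disks.** Every lattice point $b$ on a track is called *mobile* and receives a disk of radius $\rho$. The center of the disk is $b$, unless $b$ is shifted. In that case the center is $b+\rho\nu$, for the following rational unit vector $\nu$.

- At a wall, $\nu$ points along the gauge for which $b$ is a wall, into that gauge.
- At a bend from a track with direction $e$ and weight $w$ to one with direction $e'$ and weight $w'$,
$$\nu=\frac{we'-w'e}{\sqrt{w^2+w'^2}}. \tag{2}$$

The remaining points are *pins*, and they come in pairs $a,a'$ at distance $1$. Such a pair receives the disks of radius $\rho$ centered at $a+\rho(a'-a)$ and $a'+\rho(a-a')$. The only way to pick points at distance at least $1$ from these two disks is to pick $a$ and $a'$.

To place the pins, consider the grid formed by the lines $x\in3\mathbb Z$ and $y\in3\mathbb Z$ inside the box. The four lattice points inside each cell form two horizontal pairs of pins. The two lattice points inside each edge form a pair, unless the edge lies on a track or is incident to a shifted node. We make two exceptions.

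- We delete one of the two pairs next to the free end of $f_1$ that lie perpendicular to $f_1$.
- We translate the pair behind the first point of $g_0$ by $\tau$ towards that point.

The disks are pairwise disjoint, and the instance is small and computable in polynomial time. Call two lattice points *neighbors* if they are at distance $1$. The following properties are immediate from the spacing of the tracks.

- Two mobile neighbors lie on a common track.
- A mobile point that is not a node has pins as its two neighbors perpendicular to its track. We call them its *guides*.
- If a track ends at a point that is not shifted, then the next lattice point beyond that end is a pin. We call it a *stopper*.
- No neighbor of a shifted node is a pin.

## 4 Correctness of the reduction

We now show that a placement with all distances at least $1$ exists if and only if $\mu>0$, and thereby prove Theorem 1. We call such a placement *valid*.

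The letter $C$ denotes absolute constants, possibly different at each occurrence and independent of $c_0$. By the choice of $c_0$, the numbers $\rho$, $r$ and $Lr^2$ are as small as we like compared with these constants. The notation $O(\cdot)$ hides factors polynomial in $L$, such as fixed powers of $1/r$.

**Local conditions.** Let $\xi(b)$ be the displacement of the chosen point from its lattice point $b$. Always $|\xi|\le2\rho$, so only neighbors can come closer than $1$. Relative to a direction $e$, usually that of a track, we write $u$ for the component of $\xi$ along $e$ and $t$ for the perpendicular component.

For neighbors $b$ and $b'=b+e$, let $\Delta u=u(b')-u(b)$ and $\Delta t=t(b')-t(b)$. The distance condition at this *contact* is $(1+\Delta u)^2+(\Delta t)^2\ge1$. It is implied by
$$\Delta u\ge-\tfrac12(\Delta t)^2 . \tag{3}$$
Conversely, since $\sqrt{1-s}\ge1-s/2-s^2/2$ for $s\in[0,1]$, the distance condition implies
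$$\Delta u\ge-\tfrac12(\Delta t)^2-C\big(|\xi(b)|^4+|\xi(b')|^4\big). \tag{4}$$
For a point with two guides, (4) gives $|t|\le u^2/2+C(u^2+t^2)^2$, and hence
$$|t|\le u^2. \tag{5}$$

A shifted node lies in its disk if and only if
$$\langle\xi,\nu\rangle\ge|\xi|^2/(2\rho). \tag{6}$$
For a wall with perpendicular displacement $|t|\le\rho/2$, condition (6) holds if the wall moves into its gauge by
$$\varphi(t)=\frac{t^2}{2\rho}+\frac{t^4}{\rho^3},$$
because $\varphi(t)\le t^2/\rho$.

On a wire track of weight $w$, we call $\hat u=u/w$ the *value* of a point. A bend has two values, $\hat u$ on the incoming track and $\hat u'$ on the outgoing one. By (2),
$$\langle\xi,\nu\rangle=\frac{ww'}{\sqrt{w^2+w'^2}}\,(\hat u'-\hat u). \tag{7}$$

A gauge is *closed* if each of its ends is a wall for it or has an untranslated stopper. It is *open* if it starts at a wall for itself and ends at a wall for another gauge. The open gauges are $g_1,\dots,g_{K'-1}$ and the converters of left-side terms. All other gauges except $g_0$ are closed.

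For a gauge, let $A$ be the sum of $t^2$ over its plain nodes, and $B$ the sum of $t^2$ over its shifted nodes. Shifted nodes occur only at the ends of a gauge, and no two nodes are neighbors.

**From the system to a placement.**

**Lemma 3.** *If $\mu\ge2^{-2^k}$, then there is a valid placement in which all displacements have length at most $2\tau$.*

*Proof.* Let $X$ attain the margin, and put $\delta=\tau^{2^{K+2}}$. Points that are not nodes will move only along their tracks, so their guides cause no violation. A node receives one component of its displacement from each of its tracks. It remains to satisfy (3) along all tracks, including their stoppers, and (6) at shifted nodes. We use three ways of moving a gauge.

(a) *A gauge of length $6$ with plain ends $b$ and $b'$, where $b$ has perpendicular displacement $t$.* Move $b$ by $t^2/2$ and all other points by $t^2$, in the direction from $b'$ to $b$. Then (3) holds, whatever the perpendicular displacement of $b'$ is.

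(b) *An open gauge whose first point has perpendicular displacement $t$.* Move that point forward by $\varphi(t)$, and all others by $\varphi(t)-t^2/2=\kappa t^2+t^4/\rho^3$. Again (3) holds, whatever the perpendicular displacement of the last point is.

(c) *A closed gauge whose nodes have given perpendicular displacements satisfying*
$$\sum_{\text{walls}}\big(\kappa t^2+t^4/\rho^3\big)\le A. \tag{8}$$
Start with $u=0$ at a stopper or $u=\varphi(t)$ at a wall. Decrease $u$ by $(\Delta t)^2/2$ at each contact except the last. End with $u=0$ at a stopper or $u=-\varphi(t)$ at a wall. The sum of $(\Delta t)^2/2$ over all contacts is $A+B/2$, so (8) says exactly that the last contact also satisfies (3). All resulting movements are $O(A)$.

*Wires.* Give all points on the first track of the wire of $X_v$ the value $\delta\sqrt{X_v}$. Keep the value constant along each track, and increase it by $\delta^2r^{-15}$ at each bend. All values on the wire are then $\delta\sqrt{X_v}+O(\delta^2)$. At a bend, (7) is at least $\delta^2r^{-9}/2$, while $|\xi|^2/(2\rho)\le C\delta^2r^{-8}$. So (6) holds. Condition (3) holds at all contacts along the wires, except possibly at the stopper behind $q^*$, which we treat below.

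*Linear inequalities.* A wall of value $\hat u$ has $\kappa t^2=\kappa r^8\hat u^2=\hat u^2$. The two sides of (8) are therefore $\delta^2$ times the two sides of (1), up to $O(\delta^3)$. Since $O(\delta)<2^{-2^k}$, condition (8) holds, and we apply (c).

*Quadratic inequalities.* Let $X_{(j)}$ be the variable in term $j$. Apply (a) to the converters with $j\in J$. This moves $q'_j$ by $y_j=\delta^2X_{(j)}+O(\delta^3)$. Apply (b) to the converters with $i\in I$. As $\kappa r^{12}=r^4$, this moves $q_i'$ by $y_i=r^4\delta^2X_{(i)}+O(\delta^3)$. Hence $\kappa y_i^2=\delta^4X_{(i)}^2+O(\delta^5)$. So (8) holds for the balance, and we apply (c).

*Limiter.* Move the free end of $f_1$ by $\tau$ towards the deleted pair. Apply (a) to $f_1,\dots,f_K$ in turn. Each step squares the displacement, so $q^*$ moves by $\tau^{2^K}$ perpendicular to its wire. Its movement along the wire is at most $2\delta\le\frac12\tau^{2^{K+1}}$. Thus (3) holds at the stopper behind $q^*$.

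*Starter.* Move all points of $g_0$ forward by $\tau$, and apply (b) to $g_1,\dots,g_{K'-1}$ in turn. Let $\beta_i$ be the perpendicular displacement of the first point of $g_i$. Then $\beta_1=\tau$ and $\beta_{i+1}\le\beta_i^2/\rho$. Therefore
$$\beta_{K'}\le(\tau/\rho)^{2^{K'-1}}\le\tau^{2^{K+3}}=\delta^2 .$$
For $g_{K'}$ the left side of (8) is $O(\delta^4)$, while $A\ge\delta^2$. We apply (c).

All displacements are at most $2\tau$, so the points that are not shifted also lie in their disks. □

**Estimates along a gauge.** From now on we fix a valid placement. We use only three facts about it: the pins are at their prescribed positions, the mobile points lie in their disks, and (4) holds at every contact.

A *run* is a gauge or the outlet, together with its stoppers. A run has at most $111$ points. Define $A$ and $B$ for the outlet as for a gauge. For a run, let $U$ be the maximum of $|u|$ over its points, and $T$ the maximum of $|t|$ over its nodes.

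By (5), points other than nodes have $|t|\le U^2$. A plain node takes part in two contacts of the run, and a shifted node in one. Summing (4), we find that whenever $b$ precedes $b'$ on the run,
$$u(b)-u(b')\le H:=A+\tfrac12B+C\,(T^4+TU^2+U^4). \tag{10}$$
We will also use the crude bound
$$H\le CT^2+C\rho U. \tag{11}$$

**Lemma 4.**

*(i) A closed gauge satisfies $U\le2A$ and $\kappa B\le A+CA^2$. If it has no wall, then also $U\le A+CA^2$.*

*(ii) Consider an open gauge. Let $t$ be the perpendicular displacement of its first point. Let $y$ and $s$ be the parallel and perpendicular displacements of its last point. Then*
$$U\le2|y|+CT^2,\qquad \kappa t^2\le|y|+\tfrac12s^2+C\,(T^4+TU^2+U^4).$$

*Proof.* (i) The first point of the run has $u=0$ if it is a stopper, and $u\ge t^2/(2\rho)$ by (6) if it is a wall. The last point has $u=0$ or $u\le-t^2/(2\rho)$, respectively. So (10) gives $U\le H$ and $B/(2\rho)\le H$.

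By (11) we get $U\le CT^2$, and then $H\le A+B/2+CT^4$. It follows that $\kappa B\le A+CT^4$. Since $T^4\le4\rho^2(A+B)$ and $\kappa$ is large, this implies $B\le A$. Hence $T^4\le4A^2$, and all three claims follow.

(ii) The first point has $u\ge t^2/(2\rho)\ge0$. By (10), every point satisfies $-H\le u\le y+H$. Together with (11), this gives the first claim. The second follows from $t^2/(2\rho)\le y+H$, because $A=0$ and $B=t^2+s^2$. □

**From a placement to the system.** The *core* of a wire is its part up to and including its last wall. Let $M$ be the maximum of $|\xi|$ over the cores of all wires. We first show that the starter does its job.

**Lemma 5.** $M>0$.

*Proof.* Suppose $M=0$. Then $g_{K'}$ has $A=0$, so by Lemma 4(i) its first point is not displaced.

Next let $1\le i<K'$, and suppose the last point of $g_i$ is not displaced. Lemma 4(ii) gives $U\le CT^2$ and $\kappa T^2\le CT^4$. So $T=U=0$, and the first point of $g_i$ is not displaced either. By induction, the last point of $g_0$ is not displaced.

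On the run of $g_0$ we thus have $T=0$ and $H\le CU^4$. Its stopper has $u=\tau$, and its last point has $u=0$. By (10), all its points satisfy $\tau-H\le u\le H$. Hence $\tau\le U\le CU^4$, which is impossible for $U\le2\rho$. □

**Lemma 6.** *In the gadget of an inequality (1), let $t_j$ be the displacement of $q_j$ along its wire. Then*
$$\kappa\sum_{i\in I}t_i^2\le\sum_{j\in J}t_j^2+CM^4\quad\text{if }p=1,\qquad\quad \kappa^3\sum_{i\in I}t_i^4\le\sum_{j\in J}t_j^4+C\kappa M^6\quad\text{if }p=2 .$$
*Moreover, every gauge that meets the core of a wire has $U\le CM^2$.*

*Proof.* We have $|t_j|\le M$. For $p=1$, and for the gauge $g_{K'}$, the claims follow from Lemma 4(i) with $A\le5M^2$.

Let $p=2$. Let $y_j$ and $s_j$ be the displacements of $q_j'$ along its converter and along the balance, respectively. Put $Y=\max_{j\in J}|y_j|$. Lemma 4(i) for the balance gives $|s_j|\le10Y^2$ for all $j$.

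For $j\in J$, the converter is closed, has no wall, and has $A=t_j^2+s_j^2$. Hence $Y\le2(M^2+100Y^4)$, and therefore $Y\le3M^2$. Consequently $|s_j|\le CM^4$ for all $j$. For $j\in J$, the converter has $|y_j|\le U\le t_j^2+CM^4$. Applying Lemma 4(i) to the balance once more,
$$\kappa\sum_{i\in I}y_i^2\le\sum_{j\in J}t_j^4+CM^6. \tag{12}$$

In particular $|y_i|\le CM^2$ for $i\in I$. The converter of such a term is open and has $T\le M$. By Lemma 4(ii) it has $U\le CM^2$ and $\kappa t_i^2\le|y_i|+CM^4$. Squaring gives $\kappa^2t_i^4\le y_i^2+CM^6$. Substituting this in (12) finishes the proof. □

We now read off the variables. Let $x_v$ be the value at the midpoint of the bottom of the second idle cup of wire $v$, or $0$ if that value is negative. Let $z_v$ be the value at the last wall of this wire. Put
$$E=8Lr^{-6}M^2 .$$
Since $M\le r^8$, we have $E\le8Lr^2M\le M/1000$.

**Lemma 7.** *On the wire of $X_v$, the node of each right-side term satisfies $|\hat u|\le x_v+E$, and the node of each left-side term satisfies $\hat u\ge x_v-E$. Moreover,*
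$$M\le3x_0,\qquad x_v\le\sqrt5\,x_0,\qquad x_0=O(M),\qquad z_0\ge M/4 .$$

*Proof.* Follow a core, starting at the stopper behind its first point, where the value is $0$. By (4), $u$ drops by at most $4M^2$ at each contact, so the value drops by at most $4M^2/r^6$. By (6) and (7), the value does not drop at a bend. There are at most $2L$ contacts. Hence a later value is never smaller than an earlier one by more than $E$. This proves the first sentence of the lemma. It also shows that all values on the core lie in $[-E,\,z_v+E]$.

Apply Lemma 6 to the bounding inequality of $X_v$. Since $\kappa r^8=1$, we get $z_v^2\le3(x_0+E)^2+CM^4$. Therefore all values on all cores have absolute value at most $2x_0+M/50$.

Weights are at most $1$. Each coordinate of the displacement of a core point is either a displacement along a core or, by (5) and Lemma 6, at most $CM^2$ in absolute value. Hence
$$M\le\sqrt2\,(2x_0+M/50)+CM^2,$$
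which implies $M\le3x_0$. It follows that $x_v\le2x_0+M/50\le\sqrt5\,x_0$ and that $z_0\ge x_0-E\ge M/4$. Finally, $x_0\le M/r^4$ by the definition of $x_0$. □

The limiter now forces the scale to be tiny.

**Lemma 8.** $M\le2^{-2^K}$.

*Proof.* For $1\le i\le K$, let $a_i$ be the quantity $U$ of the gauge $f_i$. Let $a_{K+1}$ be the quantity $U$ of the outlet, and put $a_0=2\rho$.

The outlet begins with $u=r^4z_0\ge r^4M/4>0$ and ends with a stopper. So (10) gives $a_{K+1}\le H$. Its two nodes have perpendicular displacements at most $CM^2$ and $a_K$. By (11),
$$r^4M/4\le a_{K+1}\le C\,(a_K^2+M^4).$$
Since $M,a_K\le r^8$, it follows that $M\le Cr^{-4}a_K^2\le a_K$. It then follows that $a_{K+1}\le Ca_K^2\le a_K$.

By Lemma 4(i), $a_i\le2(a_{i-1}^2+a_{i+1}^2)$ for $1\le i\le K$. If $a_{i+1}\le a_i$, this yields $a_i\le3a_{i-1}^2\le a_{i-1}$. By downward induction these two inequalities hold for all $1\le i\le K$. Hence $M\le3a_K\le(3a_0)^{2^K}\le2^{-2^K}$. □

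By Lemmas 5 and 7 we have $x_0>0$. So we may define $X_v=(x_v/x_0)^2$, and these numbers lie in $[0,5]$.

Consider an inequality (1), and let $x_{(j)}$ denote $x_v$ for the variable $X_v$ in term $j$. A right-side term has weight $1$. A left-side term has weight $r^4$ if $p=1$ and $r^6$ if $p=2$, and $\kappa(r^4)^2=\kappa^3(r^6)^4=1$. Thus Lemmas 6 and 7 give, in both cases,
$$\sum_{i\in I}\max\{x_{(i)}-E,\,0\}^{2p}\le\sum_{j\in J}(x_{(j)}+E)^{2p}+O(M^{2p+2}).$$
Here $x_v=O(M)$, $E=O(M^2)$ and $x_0\ge M/3$. Dividing by $x_0^{2p}$ shows that $X$ violates (1) by at most $O(M)$. By Lemma 8 and $K=2k$, this is less than $2^{-2^k}$. So $\mu>-2^{-2^k}$, and by Lemma 2 the ETR-INV instance is solvable.

Together with Lemma 3, this proves hardness in the plane. Membership in $\exists\mathbb R$ is clear, since the problem is a system of quadratic inequalities.

**Higher dimensions.** Let $d\ge3$ be fixed; the constants may now depend on $d$. Put the construction in the plane of the first two coordinates, and replace each disk by the ball with the same center and radius. For each mobile point $b$ and each further coordinate vector $e_j$, add the two pairs of pins $\{b+e_j,\,b+2e_j\}$ and $\{b-e_j,\,b-2e_j\}$. The placement of Lemma 3 remains valid.

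Conversely, take a valid placement. Split the displacement of a mobile point into its planar part $\xi$ and the rest $\zeta$. The new pins force $2|\zeta_j|\le|\xi|^2+|\zeta|^2$ for each $j$, so $|\zeta|\le C|\xi|^2$. The distance condition at a contact in the plane is
$$(1+\Delta u)^2+(\Delta t)^2+|\Delta\zeta|^2\ge1,$$
and it therefore still implies (4). The projection of each point to the plane lies in its disk, and the pins are fixed. These are the only three facts used above, so the ETR-INV instance is solvable. Theorem 1 is now proved.

## 5 Packing congruent disks

This section derives Theorems 2 and 3 from the planar construction. We surround each point by a cell that barely holds a disk of diameter $1$. Neighboring cells may overlap, so we must check that the overlaps give no extra freedom.

Put $\sigma=\rho^2$. The *cell* of a pin at position $a$ is $B(a,1/2)$. The cell of a mobile point $b$ whose disk has center $o$ is the lens
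$$B(o,\,1/2+\rho)\cap B(b,\,1/2+\sigma).$$
Let $Z$ be the union of all cells, and let $n$ be their number.

**Lemma 9.** *If $B(c,1/2)\subset Z$, then $c$ is the position of a pin, or $c$ lies in the disk of a mobile point.*

*Proof.* Every cell lies within distance $1/2+\sigma$ of its lattice point. Let $b$ be the lattice point of a cell that contains $c$, and put $v=c-b$. Choose $\omega\in\{(\pm1,\pm1)/\sqrt2\}$ with $\langle\omega,v\rangle\ge|v|/\sqrt2$, and let $R=1/2+2\sigma$.

The point $b+R\omega$ is at distance more than $0.7$ from every other lattice point, so it is not in $Z$. Hence $|R\omega-v|>1/2$, which implies
$$R^2-\tfrac14>|v|\,\big(\sqrt2R-|v|\big). \tag{13}$$
Since $|v|\le1/2+\sigma$, the last factor is at least $1/5$. Thus $|v|\le15\sigma$. If $b$ is mobile and not shifted, then $c$ lies in its disk, and we are done.

Suppose $b$ belongs to a pin at position $a$. Repeat the argument with $v=c-a$ and the point $a+R\omega$. This point lies outside $Z$ for every $R$ slightly larger than $1/2$. Letting $R\to1/2$ in (13) gives $v=0$.

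Finally, let $b$ be shifted, with $o=b+\rho\nu$, and suppose $|c-o|>\rho$. Let $q$ be the point of $B(c,1/2)$ farthest from $o$. Then $|q-o|>1/2+\rho$, so $q$ is not in the cell of $b$. Also $c-o=-\rho\nu+v$ with $|v|\le15\rho^2$, so $q$ is within $C\rho$ of $b-\nu/2$.

The only neighbors of $b$ that have cells are those on its tracks. Each of them has the form $b+e$ with $\langle e,\nu\rangle\ge0$, and so is at distance more than $1$ from $b-\nu/2$. Every lattice point other than $b$ and its neighbors is at distance at least $\sqrt2-1/2>0.9$ from $b-\nu/2$. Hence $q$ lies in no cell, a contradiction. □

Suppose $n$ disks of diameter $1$ are packed in $Z$. By Lemma 9, their centers lie in $n$ sets, each of diameter at most $2\rho$. Each set therefore contains exactly one center, and the centers form a valid placement.

Conversely, the placement of Lemma 3 has displacements at most $2\tau\le\sigma$. The disk of diameter $1$ around each of its points lies in the corresponding cell, so these disks form a packing. This proves hardness.

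For membership, the condition $B(c,1/2)\subset Z$ is a formula with two free and two quantified real variables. As the number of variables is fixed, the quantifiers can be eliminated in polynomial time [4]. The packing problem then becomes an existential sentence in the centers. This establishes Theorem 2.

For Theorem 3, apply the reductions to solvable instances of ETR-INV of growing size. By Lemmas 5 and 8, every solution has a coordinate that differs from an integer by a nonzero amount of at most $2^{-2^K}$. If this coordinate is rational, its denominator is at least $2^{2^K}$. The number $n$ is polynomial in $K$, and scaling to unit disks changes denominators by at most a polynomial factor. Theorem 3 follows.

## 6 Summary

We have classified the following decision problems, each previously known at best to be NP-hard.

- Dispersion in disks is $\exists\mathbb R$-complete, whether the disks are arbitrary, unit, disjoint, or disjoint and unit.
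- Dispersion in balls is $\exists\mathbb R$-complete in every fixed dimension $d\ge2$. On the line, disjoint intervals can be handled in polynomial time [11].
- Packing congruent disks into a region bounded by circular arcs, with holes allowed, is $\exists\mathbb R$-complete.

The proof depends on the curvature of the walls, so it does not apply to polygonal regions or containers. The holes in the container are also needed by our argument. Finally, the reduction concerns exact values and gives no new bound on approximation ratios.
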